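\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\title[The width and the lifespan of the Yamabe flow]{On the width of conformally flat three-spheres and the lifespan of the Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why is the round metric the widest among conformally flat three-spheres of positive Ricci curvature and given volume? We give a short proof of this theorem of Ambrozio and Montezuma: the width bounds the lifespan of the unnormalised Yamabe flow from below, and the volume bounds it from above. The argument does not use the convergence of the flow, the differentiability of the width, or compactness of minimal surfaces in varying metrics.
\end{abstract}

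\maketitle

\section{Introduction}

Let $S^3\subset\mathbb{R}^4$ be the unit sphere and $g_1$ its round metric. Slicing $S^3$ by the hyperplanes $\{x^4=s\}$, $s\in[-1,1]$, gives a family $\{\overline{\Sigma}_s\}$ of two-spheres that degenerate to points at both ends. A \emph{sweep-out} is a family $\Sigma_s=F_s(\overline{\Sigma}_s)$, where $\{F_s\}$ is a smooth path of diffeomorphisms of $S^3$ isotopic to the identity. The \emph{Simon-Smith width} of a Riemannian metric $g$ is
\[
W(S^3,g)=\inf_{\{\Sigma_s\}}\ \max_{s\in[-1,1]} area(\Sigma_s,g),
\]
where the infimum runs over all sweep-outs. This paper compares the width with the volume for \emph{conformally flat} metrics, that is, metrics $g=u^4g_1$ with $u$ smooth and positive. By Kuiper's theorem \cite{Kui}, every locally conformally flat metric on $S^3$ is isometric to one of these.

\subsection{The width of conformally flat three-spheres}
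Our purpose is to give a simpler proof of the following result.

\begin{thm}[Ambrozio and Montezuma \cite{AmbMon}, Theorem 1.2.1]\label{thm-main}
Every conformally flat metric $g$ on $S^3$ with positive Ricci curvature satisfies
\[
W(S^3,g)\leq \sqrt[3]{\frac{16}{\pi}}\; vol(S^3,g)^{\frac23},
\]
with equality precisely when $g$ has constant sectional curvature.
\end{thm}

The only earlier proof we know is the original one, which follows the normalised Yamabe flow for infinite time. It relies on Chow's theorem \cite{Cho} that this flow converges to a round metric, whose proof involves pinching estimates and a Harnack inequality. A formula for the derivative of the width is established at almost every time. Sharp's compactness theorem \cite{Sha} for varying metrics then carries this information to a time at which the width is largest.

\subsection{The lifespan of the Yamabe flow}
We work instead with the unnormalised flow
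\begin{equation}\label{eq-flow}
\partial_t g=-R_g\, g,
\end{equation}
where $R_g$ is the scalar curvature. The only feature of its long-time behaviour that matters to us is its \emph{lifespan} $T$, the length of the maximal interval of smooth existence. Set $\mathcal{Y}=6(2\pi^2)^{2/3}$.

\begin{prop}\label{prop-lifespan}
Let $g$ be a conformally flat metric on $S^3$ with positive Ricci curvature. The lifespan of the solution of \eqref{eq-flow} starting at $g$ satisfies
\[
\frac{W(S^3,g)}{24\pi}\ \leq\ T\ \leq\ \frac{vol(S^3,g)^{\frac23}}{\mathcal{Y}}.
\]
The second inequality is strict unless $g$ has constant sectional curvature.
\end{prop}

Since $24\pi/\mathcal{Y}=\sqrt[3]{16/\pi}$, the inequality of Theorem \ref{thm-main} can be read off from the two ends. The upper bound for $T$ is a direct consequence of the Sobolev inequality. For the lower bound, the key observation is that \emph{the width itself provides the a priori estimate that keeps the flow alive}. The width decreases at a rate of at most $24\pi$, so it is bounded away from zero on any time interval shorter than $W(S^3,g)/24\pi$. An explicit sweep-out by round spheres shows that the conformal factor is then bounded away from zero too. The equation is therefore uniformly parabolic, and no singularity can form.

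\subsection{Related results, and structure of the paper}
The idea of combining the Yamabe flow with an estimate for index one spheres is due to Ambrozio and Montezuma, and we keep it. We also keep their min-max input, the optimal sweep-outs of Marques and Neves \cite{MarNev}, and we do not claim to simplify that theorem. It concerns one fixed metric and involves neither the volume nor the conformal class. Our other inputs are classical: the sharp Sobolev inequality with its equality case, the local theory of scalar parabolic equations, uniformisation and Hersch's balancing lemma.

What is new here is the continuation argument based on Lemma \ref{lemm-round}, which replaces the convergence theorem for the flow. The derivative formula and the compactness argument of \cite{AmbMon} are replaced by Lemma \ref{lemm-rate}, whose proof adapts the comparison argument that Marques and Neves used for the Ricci flow (\cite{MarNev}, Proposition 4.2). Widths were related to extinction times earlier by Colding and Minicozzi \cite{ColMin}, who bounded the lifespan of the Ricci flow from above. Bounding a lifespan by the Sobolev inequality is a standard device for fast diffusion equations, of which \eqref{eq-flow} is an example (\emph{cf}.\ \cite{dPSae}).

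Section \ref{Sec-2} contains the two estimates for the width, and Section \ref{Sec-3} the proofs of Proposition \ref{prop-lifespan} and Theorem \ref{thm-main}. In the Appendix we include proofs of two short known lemmas.

\section{Two estimates for the width}\label{Sec-2}

\subsection{Sweep-outs by round spheres}
Write $\Delta_1$ for the Laplacian of $g_1$. The scalar curvature of $g=u^4g_1$ is
\begin{equation}\label{eq-scalar}
R_g=u^{-5}(6u-8\Delta_1u).
\end{equation}

\begin{lemm}\label{lemm-round}
If $g=u^4g_1$ has non-negative scalar curvature, then
\[
W(S^3,g)\leq 4\pi^2\,(\max u)^3\,\min u .
\]
\end{lemm}

\begin{proof}
Let $p$ be a minimum point of $u$, and let $S_r$, $r\in[0,\pi]$, be the sphere of $g_1$-radius $r$ about $p$. These spheres are the leaves of a rotated copy of $\{\overline{\Sigma}_s\}$. Let $m(r)$ be the $g_1$-average of $u$ on $S_r$, and put $w(r)=m(r)\sin r$.

The average of $\Delta_1u$ on $S_r$ is $m''+2m'\cot r$, and $\Delta_1u\leq\frac34u$ by \eqref{eq-scalar}. Hence, on $(0,\pi)$,
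\[
w''+w=(m''+2m'\cot r)\sin r\leq \tfrac34\, w ,
\]
so $w$ is concave. As $w(0)=0$ and $w'(0)=u(p)$, we get $w\leq\pi u(p)$. Therefore
\[
area(S_r,g)=\int_{S_r}u^4\,dA_{g_1}\leq(\max u)^3\cdot 4\pi\, w(r)\sin r\leq 4\pi^2(\max u)^3\,u(p). \qedhere
\]
\end{proof}

\subsection{Optimal sweep-outs and the decay of the width}
The following is the genus zero case of Theorem 3.4 in \cite{MarNev}. Its hypothesis, the absence of stable minimal two-spheres, holds whenever the Ricci curvature is positive.

\begin{thm}[Marques and Neves]\label{thm-optimal}
If $g$ is a metric on $S^3$ with positive Ricci curvature, there is a sweep-out $\{\Sigma_s\}$ such that $\Sigma_0$ is an embedded minimal two-sphere of Morse index one and
\[
area(\Sigma_s,g)<area(\Sigma_0,g)=W(S^3,g)\quad\text{for all}\quad s\neq0 .
\]
\end{thm}

We also need a well-known consequence of Hersch's trick, proved in Appendix A.

\begin{lemm}\label{lemm-hersch}
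An embedded minimal two-sphere $\Sigma$ of index one in $(S^3,g)$ satisfies $\int_\Sigma R_g\,dA_g\leq24\pi$.
\end{lemm}

\begin{lemm}\label{lemm-rate}
Let $g(t)$, $t\in[0,T)$, be a smooth solution of \eqref{eq-flow} on $S^3$ with positive Ricci curvature. Then $W(t)=W(S^3,g(t))$ satisfies
\[
W(t)\geq W(0)-24\pi t\quad\text{for all}\quad t\in[0,T).
\]
\end{lemm}

\begin{proof}
The function $W$ is continuous, because the conformal factor between $g(t)$ and $g(t')$ tends uniformly to one as $t'\to t$. Fix $t_1\in(0,T)$ and $c>24\pi$. It suffices to show that the minimum of $W(t)+ct$ on $[0,t_1]$ is attained at $t=0$.

Suppose that it is attained at some $\tau>0$, and let $\{\Sigma_s\}$ be the sweep-out that Theorem \ref{thm-optimal} provides for $g(\tau)$. Write $R$ and $dA$ for the scalar curvature and area element at time $\tau$. For small $h>0$, let $\Sigma_{s(h)}$ be a leaf of largest area with respect to
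\[
g(\tau-h)=\big(1+hR+O(h^2)\big)\,g(\tau).
\]
By the choice of $\tau$ and the definition of the width,
\[
W(\tau)+ch\leq W(\tau-h)\leq area(\Sigma_{s(h)},g(\tau))+h\int_{\Sigma_{s(h)}}R\,dA+O(h^2).
\]
Since $area(\Sigma_{s(h)},g(\tau))\leq W(\tau)$, this has two consequences. First, these areas tend to $W(\tau)$ as $h\to0$. Hence $s(h)\to0$, because $s=0$ is the only maximum point of the continuous function $s\mapsto area(\Sigma_s,g(\tau))$. Second,
\[
c\leq\int_{\Sigma_{s(h)}}R\,dA+O(h).
\]
Letting $h\to0$ gives $c\leq\int_{\Sigma_0}R\,dA$, which contradicts Lemma \ref{lemm-hersch}.
\end{proof}

\section{The width of conformally flat three-spheres}\label{Sec-3}

\subsection{Preliminaries on the Yamabe flow}
By \eqref{eq-scalar}, the metrics $g(t)=u(\cdot,t)^4g_1$ solve \eqref{eq-flow} if and only if
\[
\partial_tu=u^{-4}\left(2\Delta_1u-\tfrac32u\right).
\]
For smooth positive initial data, this scalar parabolic equation has a unique smooth positive solution on a maximal interval $[0,T)$, with $0<T\leq\infty$. We use the standard continuation criterion:
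\begin{equation}\label{eq-continuation}
\text{if } T<\infty, \text{ then }\ \inf_{S^3\times[0,T)}u=0\ \text{ or }\ \sup_{S^3\times[0,T)}u=\infty .
\end{equation}
Indeed, if $u$ stays between two positive constants, the equation is uniformly parabolic with bounded coefficients. The Krylov-Safonov and Schauder estimates (see \cite{Lie}) then bound all derivatives of $u$ up to time $T$, and the solution extends.

The next lemma is due to Chow \cite{Cho}. It is a maximum principle computation, which we give in Appendix B.

\begin{lemm}\label{lemm-ricci}
If $g(0)$ is conformally flat and has positive Ricci curvature, then $g(t)$ has positive Ricci curvature for all $t\in[0,T)$.
\end{lemm}

Finally, the sharp Sobolev inequality of Aubin and Talenti, with its equality case (see \cite{LeePar}, Section 3), states that every metric $g=u^4g_1$ satisfies
\begin{equation}\label{eq-sobolev}
E(g):=\frac{\int_{S^3}R_g\,dV_g}{vol(S^3,g)^{\frac13}}
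=\frac{\int_{S^3}(8|\nabla u|_{g_1}^2+6u^2)\,dV_{g_1}}{\left(\int_{S^3}u^6\,dV_{g_1}\right)^{\frac13}}\geq\mathcal{Y},
\end{equation}
and that equality holds only if $g$ has constant sectional curvature.

\subsection{Proof of Proposition \ref{prop-lifespan}}
Let $g(t)=u(\cdot,t)^4g_1$, $t\in[0,T)$, be the maximal solution with $g(0)=g$. Its volume $V(t)$ satisfies $V'=-\frac32\int R\,dV$, that is, $(V^{2/3})'=-E(g(t))$. Since the volume remains positive, \eqref{eq-sobolev} gives
\[
V(0)^{\frac23}\geq\int_0^TE(g(t))\,dt\geq\mathcal{Y}\,T .
\]
In particular, $T$ is finite. If $g$ does not have constant sectional curvature, then $E(g(t))>\mathcal{Y}$ for small $t$, and the last inequality is strict.

Now suppose that $\delta=W(S^3,g)-24\pi T$ is positive. By Lemma \ref{lemm-ricci}, the Ricci and scalar curvatures stay positive. Thus $u$ decreases in time, and $u\leq M:=\max u(\cdot,0)$. By Lemmas \ref{lemm-rate} and \ref{lemm-round},
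\[
\delta\leq W(S^3,g(t))\leq4\pi^2M^3\min u(\cdot,t)\quad\text{for all}\quad t\in[0,T).
\]
So $u$ stays between two positive constants, contradicting \eqref{eq-continuation}. Hence $W(S^3,g)\leq24\pi T$. \qed

\subsection{Proof of Theorem \ref{thm-main}}
By Proposition \ref{prop-lifespan},
\[
W(S^3,g)\leq24\pi T\leq\frac{24\pi}{\mathcal{Y}}\,vol(S^3,g)^{\frac23}=\sqrt[3]{\frac{16}{\pi}}\;vol(S^3,g)^{\frac23},
\]
and equality forces $g$ to have constant sectional curvature.

Conversely, let $g$ have constant sectional curvature, which we may scale to be one, so that the volume is $2\pi^2$. Every sweep-out has a leaf that bisects the volume, and this leaf has area at least $4\pi$ by the isoperimetric inequality. Thus $W(S^3,g)\geq4\pi=\sqrt[3]{16/\pi}\,(2\pi^2)^{2/3}$, and equality holds. \qed

\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

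\subsection{Proof of Lemma \ref{lemm-hersch}}
(\emph{Cf}.\ \cite{MarNev}, Appendix A.) Let $N$, $A$ and $K$ denote the unit normal, second fundamental form and Gaussian curvature of $\Sigma$. Let $\phi>0$ be a first eigenfunction of the Jacobi operator. By uniformisation and Hersch's balancing lemma \cite{Her}, there is a conformal diffeomorphism $y:\Sigma\to S^2\subset\mathbb{R}^3$ with $\int_\Sigma\phi\,y\,dA=0$. As the index is one, the second variation of area is non-negative on each component $y_i$. Adding the three inequalities,
\[
\int_\Sigma\big(Ric(N,N)+|A|^2\big)\,dA\leq\int_\Sigma|\nabla y|^2\,dA=8\pi .
\]
The Gauss equation $R=2K+2Ric(N,N)+|A|^2$ and the Gauss-Bonnet theorem now give $\int_\Sigma R\,dA\leq8\pi+16\pi$. \qed

\subsection{Proof of Lemma \ref{lemm-ricci}}
All derivatives below refer to $g(t)$. Linearising the formula for the Ricci tensor of a conformal metric, we have along \eqref{eq-flow}
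\[
\partial_tRic=\tfrac12\big(\nabla^2R+(\Delta R)\,g\big).
\]
At a given point, let $e_1,e_2,e_3$ be orthonormal eigenvectors of $Ric$, with eigenvalues $\rho_1\leq\rho_2\leq\rho_3$. The planes $e_1\wedge e_2$ and $e_1\wedge e_3$ have curvatures
\[
K_{12}=\tfrac12(\rho_1+\rho_2-\rho_3),\qquad K_{13}=\tfrac12(\rho_1+\rho_3-\rho_2).
\]
Since $g(t)$ is conformally flat, $S=Ric-\frac14Rg$ is a Codazzi tensor, and its trace is $\frac14R$. Commuting derivatives, as in Simons' identity, gives
\[
(\Delta S)(e_1,e_1)=\tfrac14\nabla^2R(e_1,e_1)+K_{12}(\rho_1-\rho_2)+K_{13}(\rho_1-\rho_3).
\]
Combining these formulas,
\begin{equation}\label{eq-ricci}
(\partial_tRic-2\Delta Ric)(e_1,e_1)=(\rho_2-\rho_3)^2+\rho_1(\rho_2+\rho_3-2\rho_1).
\end{equation}

Choose $c>0$ with $Ric>cg$ at $t=0$. If this inequality does not persist, there is a first time, and a point, at which $\rho_1=c$. At that time $Ric-cg\geq0$ everywhere, and $e_1$ is a null vector at that point. Hence, there,
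\[
(\Delta Ric)(e_1,e_1)\geq0\quad\text{and}\quad\partial_t(Ric-cg)(e_1,e_1)\leq0 .
\]
But the right-hand side of \eqref{eq-ricci} is non-negative when $\rho_1>0$, so
\[
\partial_t(Ric-cg)(e_1,e_1)=(\partial_tRic)(e_1,e_1)+cR\geq cR>0,
\]
a contradiction. \qed

\end{document}
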